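\documentclass[12pt]{article}
\usepackage{times,amsmath,amsthm,amssymb}
\usepackage[plain]{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On the complexity of dicolouring on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we prove that for every fixed surface other than the sphere, it is NP-complete to decide whether an oriented graph embeddable on this surface is $2$-dicolourable. On the sphere, a conjecture of Neumann-Lara predicts that the answer is always positive. We show that the problem is already NP-complete for oriented graphs that become planar when one arc is deleted, and for planar digraphs with only two digons. The main tool is a planar oriented graph which turns a monochromatic directed path into a longer one.
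We also prove that only finitely many $6$-dicritical digraphs are embeddable on any given surface, which extends a theorem of Thomassen to digraphs. These results answer two questions of Aboulker, Havet, Knauer and Rambaud, and complete the complexity classification of $k$-dicolourability of oriented graphs on all surfaces other than the sphere.
\end{abstract}

\section{Introduction}

Throughout, a {\bf surface} is compact, connected and without boundary. The {\bf Euler genus} of a surface of Euler characteristic $c$ is $2-c$.

The classical colouring theorems for planar graphs fail on other surfaces, but two of them have algorithmic counterparts there. For the Five Colour Theorem, Thomassen~\cite{Tho97} proved that each surface carries only finitely many $6$-critical graphs, so $5$-colourability on a fixed surface can be tested in polynomial time. For Gr\"otzsch's Theorem, Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{DKT} proved that the same is true of $3$-colourability of triangle-free graphs. The complexity of $4$-colourability is a long-standing open problem on every surface other than the sphere; see~\cite{PT18}.

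\medskip

We study the corresponding questions for digraphs. Following Neumann-Lara~\cite{NL82}, a {\bf $k$-dicolouring} of a digraph is a colouring of its vertices with $1,\dots,k$ in which no directed cycle is monochromatic. A digraph is {\bf $(k+1)$-dicritical} if it has no $k$-dicolouring but all its proper subdigraphs have one. A {\bf digon} is a directed cycle of length $2$, an arc is {\bf simple} if it lies in no digon, and an {\bf oriented graph} is a digraph all of whose arcs are simple. Replacing every edge of a graph by a digon turns proper colourings into dicolourings. The central problem of the area is the following.

\begin{conjecture}[Neumann-Lara~\cite{NL85}]\label{conj:NL}
All planar oriented graphs are $2$-dicolourable.
\end{conjecture}

Li and Mohar~\cite{LM} proved it when there is no directed triangle, and Knauer and Valicov~\cite{KV} checked it up to $26$ vertices. It is open in general; see~\cite{DPV} for a recent account.

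Aboulker, Havet, Knauer and Rambaud~\cite{AHKR} initiated the study of dicolouring on surfaces. They considered the following problem, together with its restriction to oriented graphs, which is called \textsc{$\Sigma$-Oriented-$k$-Dicolourability}.

\smallskip
\noindent\textsc{$\Sigma$-$k$-Dicolourability}\\
\textbf{Input}: A digraph $D$ that has an embedding in $\Sigma$.\\
\textbf{Question}: Does $D$ have a $k$-dicolouring?
\smallskip

They showed that the oriented problem is polynomial for $k\geq 3$, using a theorem of Kostochka and Stiebitz~\cite{KS} when $k=3$. For $k=2$, they proved that it is NP-complete \emph{if Conjecture~\ref{conj:NL} is false}, and asked for its complexity on an arbitrary surface. Their reduction replaces every digon of a planar digraph by a gadget made from a counterexample. A non-planar gadget cannot be used in this way, because the genus grows with the number of copies. Our main result answers their question on all other surfaces, with no assumption on Conjecture~\ref{conj:NL}.

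\begin{theorem}\label{thm:main}
Deciding $2$-dicolourability is NP-complete in each of the following classes:
\begin{itemize}
\item[(i)] oriented graphs embeddable on $\Sigma$, for any fixed surface $\Sigma$ other than the sphere;
\item[(ii)] oriented graphs with an arc whose deletion leaves a planar digraph;
\item[(iii)] planar digraphs with exactly two digons.
\end{itemize}
\end{theorem}

So, unless $\mathrm{P}=\mathrm{NP}$, Conjecture~\ref{conj:NL} has no algorithmic counterpart even on the projective plane or the torus. If the conjecture holds, all three statements are best possible. For (iii), this is because Steiner~\cite{Ste} deduced from it that the ends of any one arc can be given different colours. He also deduced that every non-monochromatic precolouring of a triangle extends. Theorem~\ref{thm:main} comes from the one remaining precolouring.

\begin{theorem}\label{thm:triangle}
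Given a plane oriented graph and a transitive triangle bounding one of its faces, it is NP-complete to decide whether some $2$-dicolouring makes this triangle monochromatic.
\end{theorem}

The reason is that constraints can be multiplied in the plane. We construct a planar oriented graph in which a monochromatic directed path of length $2$ forces one of length $3$ (Lemma~\ref{lem:amp}). Iterating gives arbitrarily many monochromatic arcs, and each of them can simulate a digon. The surface is used only once, to force the first path.

\medskip

We then turn to general digraphs. By~\cite{AHKR}, \textsc{$\Sigma$-$k$-Dicolourability} is NP-complete for $k\in\{2,3\}$, and it is polynomial for $k\geq 6$ because there are then finitely many $(k+1)$-dicritical digraphs on $\Sigma$. The same paper asks whether there are infinitely many $6$-dicritical ones. We show that Thomassen's theorem extends to digraphs.

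\begin{theorem}\label{thm:six}
For every surface $\Sigma$, only finitely many $6$-dicritical digraphs are embeddable on $\Sigma$. Consequently, \textsc{$\Sigma$-$5$-Dicolourability} can be solved in polynomial time.
\end{theorem}

Table~\ref{tab} shows the resulting classification. The only entry left open contains the undirected $4$-colourability problem mentioned above.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|}
\hline
$k$ & Digraphs & Oriented graphs\\
\hline\hline
$2$ & NP-complete~\cite{AHKR} & {\bf NP-complete} (Theorem~\ref{thm:main})\\ \hline
$3$ & NP-complete~\cite{AHKR} & Polynomial~\cite{AHKR,KS}\\ \hline
$4$ & Open & Polynomial~\cite{AHKR}\\ \hline
$5$ & {\bf Polynomial} (Theorem~\ref{thm:six}) & Polynomial~\cite{AHKR}\\ \hline
$\geq 6$ & Polynomial~\cite{AHKR} & Polynomial~\cite{AHKR}\\ \hline
\end{tabular}
\caption{\label{tab}Complexity of $k$-dicolourability on a fixed surface other than the sphere.}
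\end{table}

\section{Preliminaries}

We write $x\to y$ if $xy$ is an arc. An arc is {\bf monochromatic} if its ends have the same colour. A vertex $p$ is an {\bf apex} of the arc $xy$ if $y\to p\to x$. In a $2$-dicolouring, an apex of a monochromatic arc has the other colour.

\subsection{Gluing and guarding}

The first lemma is a variant of a gluing lemma for tournaments in~\cite{LM}.

\begin{lemma}\label{lem:glue}
Let $D_1,D_2$ be digraphs containing a common directed path $P$, with $V(D_1)\cap V(D_2)=V(P)$. If a colouring makes $P$ monochromatic and is a dicolouring of both $D_1$ and $D_2$, then it is a dicolouring of $D_1\cup D_2$.
\end{lemma}

\begin{proof}
A monochromatic directed path of $D_i$ between two vertices of $P$ must go forward along $P$, as otherwise $D_i$ has a monochromatic closed directed walk. A monochromatic directed cycle contained in neither $D_1$ nor $D_2$ would be a concatenation of such paths, which is impossible.
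\end{proof}

Consider a face of an embedded digraph that is a disc bounded by three simple arcs. To {\bf guard} this face is to add inside it an apex for each of the three arcs, and a directed triangle on these apexes. This octahedral gadget appears in~\cite{Ste,AHKR}, and in dual form in~\cite{KV}.

\begin{lemma}\label{lem:guard}
Let $D'$ be obtained from $D$ by guarding a face $xyz$. A $2$-dicolouring of $D$ extends to $D'$ if and only if $xyz$ is not monochromatic.
\end{lemma}

\begin{proof}
If $xyz$ is monochromatic, then so is the directed triangle on the apexes. Otherwise, say that $x,y$ have colour $1$ and $z$ has colour $2$. Give colour $1$ to the apex adjacent to $y$ and $z$, and colour $2$ to the other two. The new monochromatic arcs form a pendant edge at $y$ and a pendant path at $z$, so they lie on no monochromatic cycle.
\end{proof}

To place a {\bf wheel} in a quadrilateral face $pqrs$ is to add a vertex $m$, called its {\bf centre}, with arcs from $m$ to $p,q,r,s$, and to guard the four resulting faces.

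\begin{lemma}\label{lem:wheel}
Suppose that $pqrs$ contains a wheel. In a $2$-dicolouring in which $p$ and $r$ have different colours, $q$ and $s$ have the same colour.
\end{lemma}

\begin{proof}
If $q$ had the colour of $m$, then one of the guarded triangles $mqp$, $mqr$ would be monochromatic. So $q$ differs from $m$, and so does $s$ by symmetry.
\end{proof}

\subsection{Switches}

Let $abcd$ be a quadrilateral face with $a\to b$ and $c\to d$, the other two sides being oriented arbitrarily. To place a {\bf switch} $(a,b,c,d)$ in this face is to add:
\begin{itemize}
\item an apex $p$ of $ab$ and an apex $r$ of $cd$;
\item vertices $q$ and $s$ with $b\to q\to c$ and $d\to s\to a$, the faces $bqc$ and $dsa$ being guarded;
\item the directed cycle $p\to q\to r\to s\to p$, with a wheel inside it.
\end{itemize}
See Figure~\ref{fig}. In the dual, this gadget is closely related to the partial orientation of the Petersen graph used by Knauer and Valicov~\cite{KV}.

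\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.15,>=stealth,
 v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=15pt,font=\small}]
\begin{scope}
\fill[gray!25] (4,0)--(3.2,2)--(4,4)--cycle;
\fill[gray!25] (0,0)--(0.8,2)--(0,4)--cycle;
\fill[gray!25] (2,0.8)--(3.2,2)--(2,3.2)--(0.8,2)--cycle;
\node[v] (a) at (0,0) {$a$}; \node[v] (b) at (4,0) {$b$};
\node[v] (c) at (4,4) {$c$}; \node[v] (d) at (0,4) {$d$};
\node[v] (p) at (2,0.8) {$p$}; \node[v] (q) at (3.2,2) {$q$};
\node[v] (r) at (2,3.2) {$r$}; \node[v] (s) at (0.8,2) {$s$};
\node[v] (m) at (2,2) {$m$};
\draw (b)--(c); \draw (d)--(a);
\foreach \i/\j in {a/b,c/d,b/p,p/a,d/r,r/c,b/q,q/c,d/s,s/a,p/q,q/r,r/s,s/p,m/p,m/q,m/r,m/s}
  \draw[->] (\i)--(\j);
\end{scope}
\begin{scope}[xshift=5.8cm]
\fill[gray!25] (0,4)--(3,3)--(6,4)--cycle;
\fill[gray!25] (3,0)--(1.8,1.6)--(3,3)--(4.2,1.6)--cycle;
\node[v] (X) at (0,0) {$x$}; \node[v] (Y) at (3,0) {$y$};
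\node[v] (Z) at (6,0) {$z$}; \node[v] (A) at (0,4) {$a$};
\node[v] (B) at (1.8,1.6) {$b$}; \node[v] (C) at (4.2,1.6) {$c$};
\node[v] (D) at (6,4) {$d$}; \node[v] (T) at (3,3) {$t$};
\node[v] (M) at (3,1.6) {$m$};
\foreach \i/\j in {X/Y,Y/Z,T/A,A/X,T/B,B/Y,Y/C,C/T,Z/D,D/T,B/A,D/C,A/D,M/Y,M/B,M/T,M/C}
  \draw[->] (\i)--(\j);
\node at (0.95,0.85) {\small switch}; \node at (5.05,0.85) {\small switch};
\end{scope}
\end{tikzpicture}
\caption{\label{fig}Left: the switch $(a,b,c,d)$. Right: the core of the amplifier. Grey faces are guarded.}
\end{figure}

\begin{lemma}\label{lem:switch}
Let $D'$ be obtained from $D$ by placing a switch $(a,b,c,d)$, and let $\phi$ be a $2$-dicolouring of $D$ with $\phi(a)=\phi(b)$. Then $\phi$ extends to $D'$ if and only if $\phi(c)\neq\phi(d)$.
\end{lemma}

\begin{proof}
Say that $a$ and $b$ have colour $1$. Suppose first that $\phi(c)=\phi(d)$, and consider an extension.

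If $c$ and $d$ have colour $1$, then $p,q,r,s$ all have colour $2$, a contradiction. If $c$ and $d$ have colour $2$, then $p$ has colour $2$ and $r$ has colour $1$. By Lemma~\ref{lem:wheel}, $q$ and $s$ have the same colour. According to whether it is $1$ or $2$, the cycle
\[
a\to b\to q\to r\to s\to a \qquad\text{or}\qquad c\to d\to s\to p\to q\to c
\]
is monochromatic, again a contradiction.

Suppose now that $\phi(c)\neq\phi(d)$. Give colour $2$ to $p,q,s$, and colour $1$ to $r$ and to the centre $m$. The monochromatic arcs between these five vertices form the two paths $spq$ and $mr$. Each of these paths is joined to $\{a,b,c,d\}$ by exactly one monochromatic arc, so no monochromatic cycle is created. No guarded triangle is monochromatic, and Lemma~\ref{lem:guard} completes the extension.
\end{proof}

From now on, when we exhibit a $2$-dicolouring, we omit the inner vertices of guards and switches. By Lemmas~\ref{lem:guard} and~\ref{lem:switch}, this is legitimate as long as no guarded triangle is monochromatic, and in each switch $(a,b,c,d)$ the arc $ab$ is monochromatic while $cd$ is not.

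\subsection{A hard class of planar digraphs}

Call a digraph {\bf thin} if each vertex is the head of at most one simple arc and the tail of at most one simple arc. The following is contained in the proof in~\cite{AHKR} that $2$-dicolourability of planar digraphs is NP-complete. We recall that construction, since we need its output to be thin.

\begin{proposition}[Aboulker et al.~\cite{AHKR}]\label{prop:thin}
Deciding whether a connected thin planar digraph is $2$-dicolourable is NP-complete.
\end{proposition}

\begin{proof}
Take an instance of \textsc{Planar 3-SAT}~\cite{Lic} with plane incidence graph $H$. We may assume that each clause has two or three literals. We may also assume that $H$ is connected, because the digraphs built for its components can be linked in a tree-like way by digons without affecting $2$-dicolourability.

Keep the variable vertices and add a vertex $t_F$ in each face $F$. Replace each clause $C$ by a directed cycle whose vertices correspond alternately to the edges and to the corners of $H$ at $C$, and put a vertex $t_C$ inside it. Join each corner vertex by digons to $t_C$ and to $t_F$, where $F$ is the face containing the corner. Join each edge vertex to its variable by one digon if the literal is negative, and by a path of two digons if it is positive. The resulting digraph is connected, thin and planar.

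In a colouring with no monochromatic digon, all the vertices $t_F$ and $t_C$ have the same colour, since the dual of $H$ is connected. Call this colour \emph{true}. The corner vertices are then false, the variables are unconstrained, and each edge vertex has the value of its literal. Such a colouring is a dicolouring if and only if each clause cycle has a true vertex, that is, if and only if it satisfies the formula.
\end{proof}

\subsection{Extending $5$-colourings}

The next two results on undirected graphs are used only in the proof of Theorem~\ref{thm:six}.

\begin{theorem}[Thomassen~\cite{Tho94}]\label{thm:list}
Let $G$ be a plane graph in which the vertices incident with one given face have lists of at least $3$ colours, and all other vertices have lists of at least $5$ colours. Then $G$ has a proper colouring from these lists.
\end{theorem}

\begin{theorem}[Thomassen~\cite{Tho97}; Postle and Thomas~\cite{PT18}]\label{thm:ext}
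For every surface $\Sigma$ there is a non-decreasing function $f$ with the following property. Let $G$ be a graph embeddable on $\Sigma$ and let $X\subseteq V(G)$, possibly empty. If a proper $5$-colouring of $G[X]$ does not extend to $G$, then it does not extend to $G[Z]$ for some set $Z\supseteq X$ with $|Z|\leq f(|X|)$.
\end{theorem}

\section{Complexity of dicolouring on surfaces}

\subsection{Amplifying a monochromatic path}

An {\bf $\ell$-amplifier} is a plane oriented graph with the following properties.
\begin{itemize}
\item[(A1)] Its outer face is bounded by two internally disjoint directed paths from a vertex $x$ to a non-adjacent vertex $z$: the {\bf input}, of length $2$, and the {\bf output}, of length $\ell$.
\item[(A2)] In every $2$-dicolouring in which the input is monochromatic, so is the output.
\item[(A3)] There is a $2$-dicolouring in which the input is monochromatic.
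\end{itemize}

The next lemma is the key to the reduction. Its core is a directed version, in the dual, of a fact behind Tutte's counterexample~\cite{Tut} to Tait's conjecture: no Hamiltonian cycle of the pentagonal prism uses two non-consecutive spokes.

\begin{lemma}\label{lem:amp}
For every $\ell\geq 3$, there is an $\ell$-amplifier with $O(\ell)$ vertices.
\end{lemma}

\begin{proof}
We first treat the case $\ell=3$. Start with the input $x\to y\to z$, and add vertices $a,b,c,d,t$, the four paths
\begin{equation}\label{eq:paths}
t\to a\to x,\qquad t\to b\to y,\qquad y\to c\to t,\qquad z\to d\to t,
\end{equation}
and the arcs $b\to a$, $d\to c$ and $a\to d$, embedded as on the right of Figure~\ref{fig}. Place the switches $(x,y,b,a)$ and $(y,z,d,c)$, place a wheel with centre $m$ in $ybtc$, and guard $atd$. We call this the {\bf core}. Its outer face is bounded by $xyzda$.

Let $\phi$ be a $2$-dicolouring of the core in which $x,y,z$ have colour $1$. By Lemma~\ref{lem:switch},
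\begin{equation}\label{eq:neq}
\phi(a)\neq\phi(b)\qquad\text{and}\qquad\phi(c)\neq\phi(d).
\end{equation}
Suppose that $\phi(t)=1$. By \eqref{eq:paths} and \eqref{eq:neq}, one of the directed paths $taxy$, $tby$ is monochromatic, and so is one of $yct$, $yzdt$. Together they form a monochromatic directed cycle. Hence $\phi(t)=2$. Lemma~\ref{lem:wheel} now gives $\phi(b)=\phi(c)$, so $\phi(a)=\phi(d)$ by \eqref{eq:neq}. Since $atd$ is guarded, $\phi(a)=\phi(d)=1$.

Thus the path $xadz$ is forced to be monochromatic, and it remains to replace it by a directed path. In the outer face, add apexes $p_1,p_2,p_3$ of the arcs $ax$, $ad$, $zd$, and the path $p_1\to p_2\to p_3$. Further out, add apexes $u$ and $v$ of $p_1p_2$ and $p_2p_3$, and the output $x\to u\to v\to z$. Then (A1) holds. If $x,a,d,z$ have colour $1$, then the $p_i$ have colour $2$, and so $u$ and $v$ have colour $1$. This proves (A2).

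For (A3), take the colour classes
\[
(m,a,x,y,u,v,z,d)\qquad\text{and}\qquad(c,t,b,p_1,p_2,p_3).
\]
Within each class, every arc goes forward in the order listed. Each of the guarded triangles $atd$, $myb$, $mbt$, $mtc$, $mcy$ meets both classes. The arcs $xy$ and $yz$ are monochromatic, while $ba$ and $dc$ are not. So this colouring extends to the guards and the switches.

Finally, given an $\ell$-amplifier, put a $3$-amplifier in its outer face and identify the input of the latter with two consecutive arcs of the output of the former. This adds no arc between old vertices and lengthens the output by one. Properties (A1) and (A2) are clearly preserved, and (A3) is preserved by Lemma~\ref{lem:glue}.
\end{proof}

An amplifier only spreads one colour. To represent different vertices, we also need to produce a monochromatic path whose colour is free. A {\bf relay} is the plane oriented graph built in layers as follows.
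\begin{itemize}
\item Its {\bf input} is a directed path $x_0\to x_1\to\dots\to x_6$.
\item Above it lies a directed path $y_6\to y_5\to\dots\to y_0$, with the arcs $x_i\to y_i$ for $0\leq i\leq 6$, and the switches $(x_{i-1},x_i,y_i,y_{i-1})$ for $1\leq i\leq 6$.
\item Above this lie the arcs $y_0y_2$, $y_2y_4$, $y_4y_6$, and then an apex for each, called $z_1,z_2,z_3$.
\item On top lies the {\bf output} $z_1z_2z_3$, a directed path which may run in either direction.
\end{itemize}

\begin{lemma}\label{lem:relay}~
\begin{itemize}
\item[(i)] In every $2$-dicolouring of a relay in which the input is monochromatic, so is the output.
\item[(ii)] Suppose that a relay is attached to a digraph $D$ along its input and its output. Every $2$-dicolouring of $D$ in which each of these two paths is monochromatic extends to the relay.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:switch}, the colours alternate along $y_0,\dots,y_6$. So $y_0,y_2,y_4,y_6$ have one colour, and $z_1,z_2,z_3$ have the other.

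(ii) Give $y_1,y_3,y_5$ the colour of the output, and give $y_0,y_2,y_4,y_6$ the other colour. The only monochromatic arcs with tail among the $y_i$ are $y_0y_2$, $y_2y_4$ and $y_4y_6$. Hence no $y_i$ lies on a monochromatic directed cycle. Lemma~\ref{lem:switch} extends the colouring to the switches.
\end{proof}

\subsection{Planar oriented graphs with a monochromatic triangle}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
The problem is clearly in NP. We reduce from the problem of Proposition~\ref{prop:thin}. Let $D$ be a connected thin planar digraph. Fix a plane embedding of its underlying graph $G$, and a spanning tree $T$ of $G$ with root $\rho$.

Thicken each vertex $v$ to a disc $\Delta_v$, and each edge to a narrow band between two discs. Alongside the band of each edge of $T$, draw a second band, called a {\bf relay band}. All the bands are pairwise disjoint.

In $\Delta_v$, draw a $(14d_G(v)+3)$-amplifier whose outer cycle is the boundary of $\Delta_v$. Denote its input by $I_v$ and its output by $O_v$. If $v\neq\rho$, let $I_v$ be the end of the relay band coming from the parent of $v$. The path $I_\rho$ meets no band. There are at most $2d_G(v)$ other band ends at $\Delta_v$, and each will need at most seven vertices. We can therefore place them on pairwise disjoint subpaths in the interior of $O_v$.

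Reflecting the amplifier reverses the order in which $O_v$ meets these bands. As $D$ is thin, we can thus ensure the following.
\begin{itemize}
\item[$(*)$] If $v$ has both an entering and a leaving simple arc, then $O_v$ meets the band of the entering arc before the band of the leaving arc.
\end{itemize}
Now fill the bands.
\begin{itemize}
\item In the band of a simple arc $uv$, draw one arc from $O_u$ to $O_v$.
\item In the band of a digon between $u$ and $v$, draw two arcs making a vertex of $O_u$ an apex of an arc of $O_v$.
\item In the relay band from a vertex $u$ to its child $v$, draw a relay whose input is a subpath of $O_u$ and whose output is $I_v$. This is always possible, since the relay may be reflected and its output may run in either direction.
\end{itemize}
Lastly, if $I_\rho$ is $x\to y\to z$, add the arc $xz$ just outside $\Delta_\rho$, so that the transitive triangle $xyz$ bounds a face. The result is a plane oriented graph $D^*$. It has size linear in that of $D$ and can be built in polynomial time. We claim that $D$ is $2$-dicolourable if and only if $D^*$ has a $2$-dicolouring in which $xyz$ is monochromatic.

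\smallskip
Consider first such a $2$-dicolouring of $D^*$. By (A2), Lemma~\ref{lem:relay}~(i) and induction down $T$, every path $O_v$ is monochromatic. Let $\phi(v)$ be its colour. The ends of each digon of $D$ get different colours, because of the apex in its band. So a monochromatic directed cycle of $D$ would consist of simple arcs. By $(*)$, the corresponding arcs of $D^*$ could be joined by subpaths of the $O_v$ into a monochromatic directed cycle of $D^*$. Hence $\phi$ is a $2$-dicolouring of $D$.

\smallskip
Conversely, let $\phi$ be a $2$-dicolouring of $D$. By (A2) and (A3), the amplifier in $\Delta_v$ has a $2$-dicolouring in which $I_v$ and $O_v$ have colour $\phi(v)$. Use these colourings, and ignore for a moment the arc $xz$ and the inner vertices of the relays. The arcs drawn in the bands of digons are not monochromatic. So a monochromatic directed cycle could pass from one disc to another only through bands of simple arcs, and it cannot stay inside one disc. Contracting the discs would turn it into a monochromatic closed directed walk of $D$, which does not exist.

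The arc $xz$ creates no monochromatic directed cycle, since it can be replaced by $x\to y\to z$. Finally, Lemma~\ref{lem:relay}~(ii) extends the colouring to the relays, one at a time.
\end{proof}

\subsection{Oriented graphs on a fixed surface}

A {\bf seed} is a $2$-dicolourable digraph with a distinguished transitive triangle that is monochromatic in all its $2$-dicolourings.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership in NP is clear. Given a seed and an instance of the problem of Theorem~\ref{thm:triangle}, identify their two triangles. By Lemma~\ref{lem:glue}, the resulting digraph is $2$-dicolourable if and only if the instance is positive. No new digon is created. If the triangle of the seed bounds a face, then the instance can be drawn in that face. So it suffices to give three suitable seeds.

\medskip\noindent
\underline{The projective plane}: As in~\cite{AHKR}, we use the triangulation by $K_6$. Its faces are
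\[
123,\ 134,\ 145,\ 156,\ 126,\ 235,\ 346,\ 245,\ 356,\ 246.
\]
Of any two complementary triples, exactly one is a face. Moreover, any two vertices together meet only eight faces, so any four vertices contain a face. Hence every $2$-colouring of the vertices has a monochromatic face.

Orient $K_6$ transitively and guard all faces except $123$. Then $123$ is monochromatic in every $2$-dicolouring. The partition $\{1,2,3\},\{4,5,6\}$ makes no other face monochromatic, so it extends to a $2$-dicolouring.

\medskip\noindent
\underline{One extra arc}: Take a directed triangle $v_1\to v_2\to v_3\to v_1$ in the plane, a vertex $s$ inside it and a vertex $t$ outside it, with $s\to v_i\to t$ for all $i$. Guard all six faces except the transitive triangle $v_1v_2t$. Then add the extra arc $ts$.

Each $v_i$ is an apex of $ts$, and $v_1v_2v_3$ cannot be monochromatic. So $s$ and $t$ have different colours in every $2$-dicolouring. Two of the $v_i$ have the same colour, and they form a monochromatic face with $s$ or with $t$. This face must be the unguarded one. Conversely, the partition $\{v_1,v_2,t\},\{v_3,s\}$ extends to a $2$-dicolouring. This proves (ii).

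A planar graph with one extra edge is embeddable on the torus. Every surface other than the sphere is obtained from the torus or from the projective plane by adding handles or cross-caps. Hence these two seeds also prove (i).

\medskip\noindent
\underline{Two digons}: Take a plane cycle $abmcd$, a vertex $y$ inside it and a vertex $t$ outside it, both adjacent to all its vertices. Make $ab$ and $cd$ digons, make $m$ a source, and orient the other edges by
\[
t\to a\to y,\qquad t\to b\to y,\qquad y\to c\to t,\qquad y\to d\to t,\qquad a\to d.
\]
Guard $atd$ and the four faces at $m$, so that $ybtc$ contains a wheel.

Let $\phi$ be a $2$-dicolouring. Each digon contains both colours, so $\phi(y)=\phi(t)$ would give a monochromatic directed $4$-cycle. Hence $\phi(y)\neq\phi(t)$. By Lemma~\ref{lem:wheel}, $\phi(b)=\phi(c)$, and so $\phi(a)=\phi(d)$. As $atd$ is guarded, the facial transitive triangle $ayd$ is monochromatic. Conversely, the partition $\{m,a,y,d\},\{c,t,b\}$ extends to a $2$-dicolouring. This proves (iii).
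\end{proof}

\subsection{$6$-dicritical digraphs on a fixed surface}

Theorem~\ref{thm:six} does not follow from a single application of the undirected theorem, since a subgraph with no proper $5$-colouring may well be $5$-dicolourable. We instead apply Theorem~\ref{thm:ext} repeatedly, and show that each application uses up either some topology or some of the slack in Euler's Formula. A similar use of this slack, and of vertices with three precoloured neighbours, is made by Postle and Thomas~\cite{PT16}.

Let $G$ be a graph embedded in a surface $\Sigma$ of Euler genus $g$. For $X\subseteq V(G)$, let $r(X)$ be the dimension of the subspace of $H_1(\Sigma;\mathbb{Z}_2)$ spanned by the cycles of $G[X]$. The function $r$ is non-decreasing and at most $g$.

\begin{lemma}\label{lem:planar}
Let $X,Y$ be disjoint sets of vertices such that $G[Y]$ is connected, $Y$ has neighbours in at most one component of $G[X]$, and $r(X\cup Y)=r(X)$. Let $H$ be obtained from $G[Y]$ by adding a vertex $w$, and an edge $wy$ for each edge $xy$ with $x\in X$ and $y\in Y$. Then $H$ is planar.
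\end{lemma}

\begin{proof}
Every cycle of $G[X\cup Y]$ is homologous to a sum of cycles of $G[X]$. Therefore:
\begin{itemize}
\item[$(\dagger)$] a closed curve disjoint from $G[X]$ has even intersection number with every cycle of $G[X\cup Y]$.
\end{itemize}
Remove from $\Sigma$ a small open regular neighbourhood of $G[X]$, and let $F$ be the component containing $G[Y]$. Each edge between $X$ and $Y$ crosses the boundary of $F$ once. Any two such edges lie on a cycle whose other edges belong to $G[X]$ or to $G[Y]$. By $(\dagger)$, they cross the same boundary circle of $F$.

Cap each boundary circle of $F$ by a disc. Then $H$ embeds in the resulting closed surface, with $w$ in one of the caps. (If $w$ is isolated, we ignore it.) Let $C,C'$ be cycles of $H$, possibly equal. Push $C'$ off the caps to a closed curve $\gamma$ in the interior of $F$ that is transverse to $C$. Inside $F$, the cycle $C$ coincides with a cycle of $G[X\cup Y]$. So $\gamma$ crosses $C$ an even number of times, by $(\dagger)$.

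Thus the mod $2$ intersection form vanishes on a regular neighbourhood of $H$. This neighbourhood then has no handle and no cross-cap, so $H$ is planar.
\end{proof}

Let $\kappa(X)$ be the number of components of $G[X]$, and set
\[
\tau(X)=2r(X)-\kappa(X)\qquad\text{and}\qquad \mu(X)=|E(G[X])|-3|X|.
\]
Then $\tau(\emptyset)=0$ and $\tau(X)\leq 2g$. By Euler's Formula, $-3|X|\leq\mu(X)\leq 3g$. Let $f$ be the function given by Theorem~\ref{thm:ext}.

\begin{lemma}\label{lem:step}
Suppose that $G$ is the underlying graph of a $6$-dicritical digraph $D$. For every $X\subsetneq V(G)$, there is a set $X'\supsetneq X$ with $|X'|\leq f(|X|)$ such that either $\tau(X')>\tau(X)$, or $\tau(X')=\tau(X)$ and $\mu(X')>\mu(X)$.
\end{lemma}

\begin{proof}
Let $\phi$ be a $5$-dicolouring of $D[X]$. Call an extension of $\phi$ {\bf strict} if all its monochromatic arcs lie in $D[X]$. A strict extension to $V(G)$ would be a $5$-dicolouring of $D$, so there is none. Apply Theorem~\ref{thm:ext} to $G$ with the edges inside $X$ deleted. We get a non-empty set $Y$, disjoint from $X$, such that $|X\cup Y|\leq f(|X|)$ and $\phi$ has no strict extension to $X\cup Y$. Choose $Y$ minimal, so that $G[Y]$ is connected.

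Adding $Y$ to $X$ increases $\kappa$ by at most one, and decreases it if $Y$ has neighbours in two components of $G[X]$. In the latter case, or if $r(X\cup Y)>r(X)$, the set $X'=X\cup Y$ satisfies $\tau(X')>\tau(X)$. So we may assume that Lemma~\ref{lem:planar} applies, and the graph $H$ defined there is planar.

Let $y_1,\dots,y_p$ be a maximal sequence of distinct vertices of $Y$ such that each $y_i$ has at least three neighbours in $X\cup\{y_1,\dots,y_{i-1}\}$. Put $Y'=\{y_1,\dots,y_p\}$. Adding $Y'$ to $X$ creates no new component, so it does not decrease $\tau$. If some $y_i$ has at least four such neighbours, then $\mu(X\cup Y')>\mu(X)$, and we take $X'=X\cup Y'$.

Otherwise each $y_i$ has exactly three, and we extend $\phi$ strictly to $X\cup Y'$ by colouring greedily. By maximality, each vertex of $Y\setminus Y'$ has at most two coloured neighbours. The set $\{w\}\cup Y'$ is connected in $H$. Hence, in a plane embedding of $G[Y\setminus Y']$ inherited from $H$, all vertices with a coloured neighbour are incident with one face. Theorem~\ref{thm:list} now gives a strict extension to $X\cup Y$, a contradiction.
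\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Let $D$ be a $6$-dicritical digraph embedded in $\Sigma$. Starting from $X=\emptyset$, apply Lemma~\ref{lem:step} until $V(D)$ is reached. At most $2g$ steps increase $\tau$, and they split the other steps into at most $2g+1$ runs. Along a run $\mu$ increases at each step, so a run starting at a set $X$ has at most $3g+3|X|$ steps. Every step replaces a set of size $s$ by one of size at most $f(s)$. Thus the size at the end of a run is bounded in terms of $\Sigma$ and the size at its start. By induction over the runs, $|V(D)|\leq N$ for some $N$ depending only on $\Sigma$.

It follows that a digraph embeddable on $\Sigma$ is $5$-dicolourable if and only if all its induced subdigraphs on at most $N$ vertices are. This can be checked in polynomial time.
\end{proof}

\section{Concluding remarks}

We have not decided Conjecture~\ref{conj:NL}. By Theorem~\ref{thm:main} and~\cite{AHKR}, if $\mathrm{P}\neq\mathrm{NP}$, then \textsc{$\Sigma$-Oriented-$2$-Dicolourability} is polynomial if and only if $\Sigma$ is the sphere and the conjecture holds.

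Our construction stops just short of the sphere. Every triangle has a monochromatic arc, but an amplifier needs two consecutive ones, and identifying the ends of its input creates a digon. Theorem~\ref{thm:triangle} also constrains inductive proofs of the conjecture: unless $\mathrm{P}=\mathrm{NP}$, there is no efficiently testable description of the precolourings of the outer face that extend, even when this face is a triangle.

All our gadgets rely on directed triangles, and our seeds on the projective plane and the torus have short non-contractible cycles. In view of the theorem of Li and Mohar~\cite{LM}, it is natural to ask whether these features are needed.

\begin{problem}
Can $2$-dicolourability be decided in polynomial time for oriented graphs with no directed triangle on a fixed surface?
\end{problem}

\begin{problem}
Is there a surface carrying oriented graphs that are not $2$-dicolourable and whose shortest non-contractible cycles are arbitrarily long?
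\end{problem}

\end{document}
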